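\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\qed}{\hfill \rule{.5em}{1em}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}

\begin{document}

\title{The Euler Series of Rational Surfaces\\ and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The Euler characteristics of the Chow varieties of a complex projective
variety can be collected in a generating function, and one would like to know
when this function is rational. We show that, already for curves on smooth
rational surfaces, this question contains the question of whether an arbitrary
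system of Diophantine equations has finitely many solutions.

Let $X$ be a projective variety of dimension $n$. Write $C$ for the monoid of
homology classes of effective $p$-cycles, and ${\cal C}_\lambda$ for the
variety of effective cycles of class $\lambda$. The Euler series, also called
the Euler--Chow series, is
$$
E_p(X)=\sum_{\lambda\in C}\chi({\cal C}_\lambda)\,t^\lambda .
$$
Lawson and Yau \cite{LY} computed it for projective space. Elizondo \cite{El}
defined it in general, proved it rational when a torus acts with finitely many
invariant subvarieties of dimension $p$, and posed the problem of deciding when
it is rational. It always is for $p=0$ \cite{Mac} and for $p=n$, so the first
case to consider is that of curves on a surface. On a smooth rational surface
$E_1$ is the Hilbert series of the Cox ring. Hence it is rational if that ring
is finitely generated. In the other direction, Kimura, Kuroda and Takahashi
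\cite{KKT} proved that if it is rational then the closed cone of curves is
rational polyhedral. Each of these two conditions has been conjectured to be
the answer.
\begin{itemize}
\item[(A)] (Chen, Elizondo and Yang \cite[Conjecture 2.5]{CEY}.) For a smooth
rationally connected projective variety, $E_{n-1}$ is rational if and only if
the Cox ring is finitely generated.
\item[(B)] (Chen and Elizondo \cite[Conjecture 1.5]{CE}.) For a smooth
projective surface whose Picard group is free of finite rank, $E_1$ is rational
if and only if the closed cone of curves is rational polyhedral.
\end{itemize}

We prove that both are false, and that no criterion which an algorithm can
check will replace them. To each finite system $\Sigma$ of polynomial equations
with integer coefficients we attach a smooth projective rational surface
$X_\Sigma$, defined over a number field. Its cone of curves is simplicial and
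its Cox ring is not finitely generated. Theorem~\ref{main} says that
\begin{equation}\label{intro}
E_1(X_\Sigma)\mbox{ is rational}\iff
\Sigma\mbox{ has finitely many solutions in }\N,
\end{equation}
and that the series is transcendental otherwise. In Theorem~\ref{undecidable}
we deduce that, for every $p$ and $n$ with $0<p<n$, the rationality of $E_p$ is
undecidable for smooth rational varieties of dimension $n$. This happens even
within a single smooth projective family over the affine line. Section four
contains explicit counterexamples to (A) and (B). It also disproves the version
in several variables, conjectured in \cite{CE}, of the theorem of Cutkosky and
Srinivas \cite{CS} on the dimensions of linear systems on surfaces.

The proof consists in computing $h^0(D)$ for every divisor $D$ on a certain
family of compactifications of $\C^2$. The answer is governed by linear
conditions on $D$, except for two jumps. These occur along the parabolas
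$2\beta(D)=\pm\alpha(D)^2$, where $\alpha$ and $\beta$ are linear forms with
complex coefficients that we can prescribe freely. With suitable algebraic
coefficients, one such equation is equivalent to any given system of quadratic
equations.

Two ideas come from earlier work. Cutkosky, Herzog and Reguera \cite{CHR}
showed that the Poincar\'e series of a resolution of a surface singularity can
be irrational when its Picard variety is not semi-abelian. Our parabolas are a
global instance of this phenomenon. Compactifications of $\C^2$ with a
simplicial cone of curves and a nef divisor that is not semiample appear in the
work of Galindo and Monserrat \cite{GM} and of Mondal \cite{Mon}, and our
surfaces are of this kind. Their existence already shows that (A) and (B)
cannot both hold, but it does not tell which one fails. What is new here is the
computation of the whole Euler series, and the equivalence (\ref{intro}).

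\section{The Euler Series}

In this section we express the Euler series of certain surfaces as a sum over
nef classes. We work over $\C$, and $\N$ contains $0$. Let $\Z[[C]]$ be the
ring of formal sums $\sum a_\lambda t^\lambda$, and $\Z[C]$ the subring of
finite sums. The following notions are those of \cite{El} and \cite{CEY}.

\begin{definition}
A series in $\Z[[C]]$ is {\bf rational} if it becomes an element of $\Z[C]$
after multiplication by a nonzero element of $\Z[C]$. It is {\bf
transcendental} if it satisfies no nonzero polynomial equation with
coefficients in $\Z[C]$.
\end{definition}

For all the varieties constructed below $C$ is a free commutative monoid, so
these words have their usual meaning for power series. On a smooth rational
surface homological and linear equivalence agree. Thus ${\cal C}_\lambda$ is a
complete linear system, and
$$
E_1(X)=\sum_{D\in C}h^0(D)\,t^D .
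$$

Let $X$ be a smooth projective surface which contains
$\C^2={\rm Spec}\,\C[x,y]$ as an open subset. Let $\Gamma_1,\dots,\Gamma_\rho$
be the irreducible curves in the complement, which we call boundary curves.
They form a basis of ${\rm Pic}(X)$, because $\C[x,y]$ is factorial and its
units are constant. We identify each class with its representative supported on
the boundary. Let $\Gamma_1^*,\dots,\Gamma_\rho^*$ be the dual basis for the
intersection form.

\begin{definition}
We call $X$ a {\bf positive compactification} if each $\Gamma_i^*$ is a
combination of boundary curves with nonnegative coefficients.
\end{definition}

\begin{lemma}\label{cone}
Let $X$ be a positive compactification. Then $C=\bigoplus\N\Gamma_i$, and the
nef classes form the submonoid $\bigoplus\N\Gamma_i^*$. For each $D\in C$ there
is a largest nef $D^\flat\in C$ with $D^\flat\le D$, and
$h^0(D)=h^0(D^\flat)$.
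\end{lemma}
\pf For a nonzero polynomial $f$ write ${\rm div}(f)=(f)_0-(f)_\infty$, where
$(f)_0$ is the closure of the divisor of $f$ in $\C^2$. The coefficient of
$\Gamma_i$ in $(f)_\infty$ is $(f)_0\cdot\Gamma_i^*$, which is nonnegative by
hypothesis. Every effective divisor is the sum of some $(f)_0$ and an effective
boundary divisor. This gives the description of $C$, and hence that of the nef
classes. Moreover $(f)_\infty$ is nef, since
$(f)_\infty\cdot\Gamma_i=(f)_0\cdot\Gamma_i\ge0$.

The coefficientwise maximum of two nef boundary divisors is nef, because
distinct curves meet nonnegatively. As $0$ is nef, $D^\flat$ exists. The
nonzero sections of $D$ are the polynomials with $(f)_\infty\le D$, and these
satisfy $(f)_\infty\le D^\flat$. \qed

Thus $E_1(X)$ is a power series in the variables $t_i=t^{\Gamma_i}$.

\begin{proposition}\label{nefsum}
Let $X$ be a positive compactification, and put $c_i=\max(1,-\Gamma_i^2)$. Then
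$$
E_1(X)=\sum_{D\ {\rm nef}}h^0(D)\,Q_D\,t^D ,
$$
where $Q_D$ is a rational power series with constant term $1$ which depends
only on the numbers $\min(D\cdot\Gamma_i,\,c_i)$.
\end{proposition}
\pf By Lemma~\ref{cone} the formula holds with $Q_D=\sum t^N$, summed over the
$N\in C$ with $(D+N)^\flat=D$. This condition says that $D+N'$ is not nef for
any $N'$ with $0\ne N'\le N$. So $Q_D$ is the Hilbert series of the quotient of
a polynomial ring by a proper monomial ideal, and it is rational.

Let $J$ be the set of $i$ with $D\cdot\Gamma_i\ge c_i$. For $i\in J$ the
divisor $D+\Gamma_i$ is nef, so $N$ cannot contain $\Gamma_i$. If $N'$ contains
none of these curves, then $(D+N')\cdot\Gamma_i\ge0$ for all $i\in J$. Whether
$D+N'$ is nef therefore depends only on the numbers $D\cdot\Gamma_i$ with
$i\notin J$. \qed

We need one criterion for rationality and one for transcendence. Write $|m|$
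for the sum of the coordinates of $m$.

\begin{lemma}\label{series}
Let $S\subset\N^r$ and $\Theta=\sum_{m\in S}s_1^{m_1}\cdots s_r^{m_r}$.
\begin{itemize}
\item[(i)] If $S$ is the set of solutions of a system of affine linear
equations with complex coefficients, then $\Theta$ is rational.
\item[(ii)] If $S$ is the graph of a function $\varphi:S'\to\N^{r-d}$, where
$S'\subset\N^d$ is infinite and $|\varphi(m)|/|m|\to\infty$, then $\Theta$ is
transcendental.
\end{itemize}
\end{lemma}
\pf (i) By Dickson's lemma, the solutions in $\N^r$ of the homogeneous system
form a finitely generated monoid, and $S$ is a finite union of translates of
it. So $\Theta$ is the Hilbert series of a finitely generated graded module
over a finitely generated graded algebra.

(ii) Suppose that $\sum_i f_i(s)\Theta^i=0$ with polynomials $f_i$ that are not
all zero. Choose real numbers $b_1,\dots,b_r\ge2$ at which some $f_i$ does not
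vanish. Substitute $s_j=b_jT$ for $j\le d$ and $s_j=b_j$ for $j>d$. Since $S$
is a graph, $\Theta$ becomes a well defined power series in $T$. This series is
algebraic over $\C(T)$, so its radius of convergence is positive. But for each
$m\in S'$ its coefficient of $T^{|m|}$ is at least $2^{|\varphi(m)|}$, a
contradiction. \qed

\section{Compactifications of the Affine Plane}

We now construct the surfaces and compute the cohomology of their nef divisors.
We start from a toric surface. Put
$$
w_l=(l-1,l)\quad(1\le l\le7),\qquad w_8=(1,1),\qquad w_9=(1,0).
$$
In the cyclic list $(-1,0),w_1,\dots,w_9,(0,-1)$ any two neighbours form a
basis of $\Z^2$. Let $Y$ be the smooth projective toric surface whose rays are
the negatives of these vectors. It contains $\C^2$ and has nine boundary curves
$Y_1,\dots,Y_9$. The monomial $x^iy^j$ has a pole of order
$\langle w_l,(i,j)\rangle$ along $Y_l$.

A lattice polygon, possibly degenerate, whose outer normals belong to the list
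defines a nef line bundle on $Y$. The monomials of the polygon are a basis of
its sections, and its higher cohomology vanishes. Its degree on $Y_l$ is the
lattice length of the side with outer normal $w_l$ (see \cite{Ful}). If
$w_l=(i,j)$, let $T_l$ be the convex hull of $(0,0)$, $(j,0)$ and $(0,i)$. The
corresponding divisor $H_l$ is an effective combination of $Y_1,\dots,Y_9$, and
$H_l\cdot Y_{l'}=\delta_{ll'}$.

We shall blow up points of $Y_7$. The {\bf depth} of $x^iy^j$ is its order of
vanishing $-6i-7j$ along this curve. Put
$$
z=y^6/x^7,\qquad \tau=x/y,\qquad u=1/(xy)=z^2\tau^{13}.
$$
The monomials of nonnegative depth span the ring $\Lambda=\C[z^{\pm1},\tau]$.
Its spectrum is an open subset of $Y$, in which $Y_7$ has equation $\tau=0$.
Given complex numbers $\alpha_k,\beta_k$ for $1\le k\le r$, set
$$
\gamma_k=1+\alpha_ku+(\beta_k+\alpha_k^2/2)\,u^2,\qquad g_k=z-k\gamma_k .
$$
Then $\gamma_k\equiv\exp(\alpha_ku+\beta_ku^2)$ modulo $\tau^{27}$. The
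functions $g_k,\tau$ are local coordinates at the point $o_k$ where $z=k$ and
$\tau=0$.

\begin{definition}\label{surface}
The surface $\pi:X\to Y$ with parameters $(\alpha_k,\beta_k)_{1\le k\le r}$ is
obtained by making, for each $k$, $27$ successive blow-ups: first at $o_k$, and
then each time at the point where the strict transform of $\{g_k=0\}$ meets the
last exceptional curve.
\end{definition}

It has Picard number $9+27r$. The centres vary as sections over the space of
parameters, so these surfaces form a smooth projective family over $\C^{2r}$,
defined over $\Q$. We also write $H_l$ for $\pi^*H_l$. Above $o_k$ lies a chain
of curves $\Gamma_{k,1},\dots,\Gamma_{k,27}$. The first meets the strict
transform of $Y_7$. The last has self-intersection $-1$, and all the others
have self-intersection $-2$. We have
$$
(g_k,\tau^i)\,\OO_X=\OO_X(-F_{k,i}),\qquad
F_{k,i}=\sum_{j=1}^{27}\min(i,j)\,\Gamma_{k,j}\qquad(1\le i\le27).
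$$
Put $Z_{k,i}=H_7-F_{k,i}$ and $Z_k=Z_{k,27}$.

\begin{lemma}\label{positive}
The surface $X$ is a positive compactification, and the basis dual to the
boundary curves consists of the $H_l$ and the $Z_{k,i}$.
\end{lemma}
\pf We have $F_{k,i}\cdot\Gamma_{k,j}=-\delta_{ij}$. The intersection number of
$F_{k,i}$ with the strict transform of $Y_7$ is $1$, and with every other
boundary curve it is $0$. This identifies the dual basis. Each $\Gamma_{k,j}$
has coefficient $42$ in $H_7$ and coefficient at most $27$ in $F_{k,i}$. Hence
$Z_{k,i}$ is effective. \qed

For the rest of this section fix a nef divisor
$$
D=\sum_l n_lH_l+\sum_{k,i}m_{k,i}Z_{k,i},\qquad n_l,\ m_{k,i}\in\N .
$$
We attach to it the numbers
$$
m_k=\sum_i m_{k,i},\qquad M=\sum_k m_k,\qquad
\alpha=\sum_k m_k\alpha_k,\qquad \beta=\sum_k m_k\beta_k,
$$
$$
a=n_1+2n_2+\dots+7n_7,\qquad b=n_8+n_9 .
$$
Since $D$ is effective and $X$ is rational, $h^2(D)=0$. Therefore
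$h^0(D)=\chi(\OO_X(D))+h^1(D)$. If $M=0$, then $D$ comes from $Y$ and
$h^1(D)=0$. Assume from now on that $M>0$, and let $\nu$ be the least $i$ for
which some $m_{k,i}$ is positive.

The function $6i+7j$ attains its maximum on $T_l$ at $(l,0)$ if $l\le7$, and at
$(0,1)$ if $l=8,9$. So on the Minkowski sum $\sum n_lT_l$ it attains its
maximum at $(a,b)$. Consider the translated polygons
$$
P_0=\sum_l n_lT_l-(a,b),\qquad T_0=T_7-(7,0),\qquad P=P_0+MT_0 .
$$
Note that $P_0$ contains the origin. Let $V\subset\Lambda$ be the span of the
monomials of $P$. Finally put
$$
I=\prod_{k,i}(g_k,\tau^i)^{m_{k,i}}\subset\Lambda,\qquad
G=\prod_k g_k^{m_k},\qquad \Lambda_\nu=\Lambda/(\tau^\nu),
$$
and let $\overline V$ be the image of $V$ in $\Lambda_\nu$.

\begin{lemma}\label{truncate}
We have $H^0(X,D)\cong V\cap I$ and
$H^1(X,D)\cong\Lambda_\nu/(G\Lambda_\nu+\overline V)$.
\end{lemma}
\pf Let $L$ be the line bundle of $\sum n_lH_l+MH_7$ on $Y$. Regard $I$ as an
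ideal sheaf of finite colength on $Y$, so that $\OO_X(D)=I\OO_X\otimes\pi^*L$.
In a regular local ring of dimension two, a product of integrally closed ideals
is integrally closed \cite[Appendix 5]{ZS}. Hence $\pi_*(I\OO_X)=I$. Also
$R^1\pi_*(I\OO_X)=0$, because $I\OO_X$ is locally over $Y$ a quotient of a
trivial bundle and the fibres of $\pi$ have dimension at most one. On
${\rm Spec}\,\Lambda$ the bundle $L$ is generated by $x^{a+7M}y^b$, and this
trivialization identifies $H^0(Y,L)$ with $V$. As $H^1(Y,L)=0$, we obtain
$$
H^0(X,D)\cong V\cap I,\qquad H^1(X,D)\cong\Lambda/(I+V).
$$

Since $I+(\tau^\nu)=(G,\tau^\nu)$, it remains to prove that
$\tau^\nu\Lambda\subset I+V$. A power of $\tau$ lies in $I$, so it is enough to
show that
\begin{equation}\label{step}
\tau^d\Lambda\subset I+V+\tau^{d+1}\Lambda\qquad\mbox{for all }d\ge\nu .
\end{equation}
The ideal $I$ is a product of $M$ factors $(g_k,\tau^i)$. Let $q$ be the
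largest number of these factors whose exponents $i$ have sum at most $d$. Then
$q\ge1$. If $q=M$, then $\tau^d\in I$ and there is nothing to prove. Otherwise
$d\le27q+26$, and $I$ contains $\tau^dG'$, where $G'$ is a product of $M-q$ of
the functions $g_k$, with repetitions allowed. Modulo $\tau$, the function $G'$
is a polynomial in $z$ of degree $M-q$ with nonzero constant term. So any $M-q$
consecutive powers of $z$ span $\Lambda/(G',\tau)$.

It therefore suffices to find in $V$ a sequence of $M-q$ monomials of depth $d$
with successive ratios $z$. We find them in $MT_0\subset P$. The monomials of
depth $d$ in $MT_0$ are the $x^{i-7M}y^j$ with $i,j\in\N$ and $6i+7j=42M-d$.
Because $15q\ge14$,
$$
42M-d\ \ge\ 42M-27q-26\ \ge\ 42(M-q-1)+30 .
$$
Every integer which is at least $30$ has the form $6i+7j$ with $i,j\in\N$. Thus
$42M-d-42(M-q-1)=6i_0+7j_0$ for some $i_0,j_0\in\N$. The pairs
$(i_0+7(M-q-1-e),\,j_0+6e)$, for $0\le e\le M-q-1$, give the required
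monomials. This proves (\ref{step}). \qed

The next step is to remove the dependence on $M$ and on the points $o_k$. Let
$\psi(w)\ge0$ be the maximum of $\langle w,\cdot\rangle$ on $P_0$. Let
$W_+\subset\Lambda_\nu$ be spanned by the monomials $x^iy^j$ with
$\langle w,(i,j)\rangle\le\psi(w)$ for $w=w_8,w_9,(0,-1)$. Define $W_-$ in the
same way, using $w=(-1,0),w_1,\dots,w_6$. In $\Lambda_\nu$ we have
$$
\gamma:=\prod_k\gamma_k^{m_k}=1+Au+Bu^2,\qquad
A=\alpha,\quad B=\beta+\alpha^2/2 .
$$
Let $\Phi:W_-\to\Lambda_\nu/W_+$ be multiplication by $\gamma$.

\begin{lemma}\label{operator}
An element $f\in\Lambda_\nu$ satisfies $Gf\in\overline V$ if and only if
$f\in\ker\Phi$. Moreover $h^1(D)=\dim{\rm coker}\,\Phi$.
\end{lemma}
\pf On $T_0$, the three normals used for $W_+$ attain their maximum at the
origin. The seven normals used for $W_-$ attain it at $(-7,6)$, the exponent of
$z$. Since $P=P_0+MT_0$, it follows that
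\begin{equation}\label{V}
\overline V=W_+\cap z^MW_- .
\end{equation}

Let $O_+\subset\Lambda_\nu$ be the subring spanned by the monomials with
nonnegative exponent of $y$. Let $O_-$ be spanned by those with nonnegative
exponent of $x$. The normals used for $W_+$ are nonnegative combinations of
$w_7$ and $(0,-1)$, and those used for $W_-$ are nonnegative combinations of
$w_7$ and $(-1,0)$. Hence $W_\pm$ is an $O_\pm$-module containing $O_\pm$. In
particular there are integers $\sigma_\pm(d)$ such that, in depth $d<\nu$, the
space $W_+$ is spanned by the $\tau^dz^e$ with $e\ge\sigma_+(d)$, and $W_-$ by
those with $e\le\sigma_-(d)$.

Write $G=z^MG_-=c\,\gamma\,G_+$, where $c$ is a nonzero constant and
$$
G_-=\prod_k(1-kz^{-1}\gamma_k)^{m_k},\qquad
G_+=\prod_k(1-k^{-1}z\gamma_k^{-1})^{m_k}.
$$
For $0\le e\le2$ we have $zu^e\in O_+$ and $z^{-1}u^e\in O_-$, while $u^3=0$.
Thus $G_\pm\in O_\pm$. Filter $\Lambda_\nu/W_\pm$ by depth. On each graded
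piece $G_\pm$ acts as a polynomial in $z^{\pm1}$ with constant term $1$, hence
injectively. So $G_\pm$ acts injectively on $\Lambda_\nu/W_\pm$. This shows
that $Gf\in W_+$ exactly when $\gamma f\in W_+$, and that $Gf\in z^MW_-$
exactly when $f\in W_-$. By (\ref{V}) the first assertion follows.

The only monomials of $\Lambda_{27}$ with both exponents negative are
\begin{equation}\label{five}
u,\qquad x^{-1}u,\qquad y^{-1}u,\qquad x^{-2}u,\qquad u^2,
\end{equation}
of depths $13,19,20,25,26$. Hence in each depth at most one monomial lies
outside both $W_+$ and $W_-$. In other words, the number
$\iota_d=\sigma_-(d)-\sigma_+(d)+1$ is at least $-1$. Put
$\iota=\sum_{d<\nu}\iota_d$. As $M\ge1$, equation (\ref{V}) gives
$\dim\overline V=\nu M+\iota$. The element $G$ is not a zero divisor in
$\Lambda_\nu$, and $\dim\Lambda_\nu/G\Lambda_\nu=\nu M$. By
Lemma~\ref{truncate} and the first assertion,
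$$
h^1(D)=\nu M-\dim\overline V+\dim(\overline V\cap G\Lambda_\nu)
=\dim\ker\Phi-\iota .
$$
Finally, $\Phi$ preserves the finite filtration by depth. In depth $d$ it
induces the projection from the span of the $z^e$ with $e\le\sigma_-(d)$ to the
span of those with $e<\sigma_+(d)$. This projection has index $\iota_d$, so
$\Phi$ has index $\iota$. \qed

We can now compute. The symbol $[\,\cdot\,]$ is $1$ if the condition inside it
holds, and $0$ if not.

\begin{theorem}\label{RR}
Let $D$ be a nef divisor on $X$ with $M>0$. If $a\ge3$ or $b\ge2$, then
$h^1(D)=0$. If $\nu<27$, then $h^1(D)$ depends only on $\nu$, $a$, $b$ and
$[\alpha=0]$. If $\nu=27$, then
$$
h^1(D)=\left\{\begin{array}{ll}
4+[\alpha=\beta=0] & \mbox{if }(a,b)=(0,0),\\
1+[\alpha=0]+[2\beta=\alpha^2] & \mbox{if }(a,b)=(1,0),\\
{[\alpha=0]}+[2\beta=-\alpha^2] & \mbox{if }(a,b)=(0,1),\\
{[\alpha=0]} & \mbox{if }(a,b)=(2,0),\\
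{[\alpha=\beta=0]} & \mbox{if }(a,b)=(1,1),\\
0 & \mbox{otherwise.}
\end{array}\right.
$$
\end{theorem}
\pf Divide the monomials of $\Lambda_\nu$ into strings, two monomials being in
the same string if their ratio is a power of $u$. A string has at most three
members. Multiplication by $\gamma$ preserves its span, and acts there by an
upper left corner of the matrix
$$
\left(\begin{array}{ccc}1&0&0\\ A&1&0\\ B&A&1\end{array}\right).
$$
The map $\Phi$ is the direct sum, over all strings, of the submatrices formed
by the columns of the monomials in $W_-$ and the rows of the monomials not in
$W_+$. If every monomial which gives a row also gives a column, the submatrix
is surjective. So only the strings which meet (\ref{five}) contribute to the
cokernel. They are
$$
\{1,u,u^2\},\qquad\{x^{-1},x^{-1}u\},\qquad\{y^{-1},y^{-1}u\},\qquad
\{x^{-2},x^{-2}u\},
$$
with the members of depth at least $\nu$ deleted.

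All these monomials have the form $x^{-i}y^{-j}$ with $0\le i\le3$ and
$0\le j\le2$. They satisfy the inequalities for the normals $w_l$
automatically. Since $\psi(-1,0)=a$ and $\psi(0,-1)=b$, such a monomial gives a
column exactly when $i\le a$, and a row exactly when $j>b$. This proves the
first assertion. If $\nu<27$, then $u^2$ is deleted and $B$ does not occur,
which proves the second. If $\nu=27$, the cokernels of the four submatrices
have the following dimensions.
$$
\begin{array}{c|cccc}
(a,b)&\{1,u,u^2\}&\{x^{-1},x^{-1}u\}&\{y^{-1},y^{-1}u\}&\{x^{-2},x^{-2}u\}\\
\hline
(0,0)&1+[A=B=0]&1&1&1\\
(1,0)&[A^2=B]&[A=0]&0&1\\
(0,1)&[B=0]&0&[A=0]&0\\
(2,0)&0&0&0&[A=0]\\
(1,1)&[A=B=0]&0&0&0\\
(2,1)&0&0&0&0
\end{array}
$$
Add up each row, and substitute $A=\alpha$ and $B=\beta+\alpha^2/2$. \qed

\begin{proposition}\label{cox}
If $(\alpha_k,\beta_k)\ne(0,0)$, the nef divisor $Z_k$ is not semiample, and
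the Cox ring of $X$ is not finitely generated.
\end{proposition}
\pf Take $D=mZ_k$ with $m>0$. Then $\nu=27$, $W_\pm=O_\pm$ and $\gamma\ne1$.
Suppose that some section of $D$ does not vanish identically on the strict
transform of $Y_7$. By Lemmas \ref{truncate} and \ref{operator}, its image in
$\Lambda_{27}$ is $Gf$, where $f\in\ker\Phi$ has a nonzero part of depth $0$.
That part lies in $\C[z]\cap\C[z^{-1}]$, so it is a constant $c\ne0$. Since $u$
and $u^2$ are not in $O_-$, the component of $f$ in the string $\{1,u,u^2\}$ is
$c$. Then $c\gamma\in O_+$, which forces $\gamma=1$, a contradiction. So every
system $|mZ_k|$ has a fixed component. When the Cox ring is finitely generated,
every nef divisor is semiample \cite[Proposition 2.9]{HK}. \qed

\section{Diophantine Equations}

In this section we sum the series and choose the parameters. For $m\in\N^r$
write $\alpha(m)=\sum m_k\alpha_k$, $\beta(m)=\sum m_k\beta_k$ and
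$Z(m)=\sum m_kZ_k$. Put
$$
S_\pm=\{\,m\in\N^r:\ 2\beta(m)=\pm\alpha(m)^2\ne0\,\}.
$$

\begin{proposition}\label{formula}
Let $X$ be as in Definition~\ref{surface}. Suppose that $S_-$ is empty and that
every point of $S_+$ has all its coordinates positive. Then there are rational
series $R_0$ and $R_1\ne0$ such that
$$
E_1(X)=R_0+R_1\sum_{m\in S_+}t^{Z(m)} .
$$
In particular $E_1(X)$ is rational if $S_+$ is finite, and it is transcendental
if $S_+$ is a graph as in Lemma~\ref{series}(ii).
\end{proposition}
\pf We apply Proposition~\ref{nefsum}. Fix an integer $c\ge3$ which is at least
as large as every $c_i$. Partition the nef classes according to the numbers
$\min(D\cdot\Gamma_i,c)$. There are finitely many parts, and each is a
translate of a monoid generated by some of the $\Gamma_i^*$. On each part
$Q_D$, $\min(a,3)$ and $\min(b,2)$ are constant. Also, on each part either
$M=0$ throughout, or $M>0$ throughout and $\nu$ is constant.

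The function $\chi(\OO_X(D))$ is a polynomial, so its contribution is rational.
In Theorem~\ref{RR} write
$$
[2\beta=\pm\alpha^2]=[\alpha=\beta=0]+[2\beta=\pm\alpha^2\ne0].
$$
Apart from the terms $[2\beta=\pm\alpha^2\ne0]$, the function $h^1(D)$ is on
each part a linear combination of $1$, $[\alpha=0]$ and $[\alpha=\beta=0]$.
These contribute rational series by Lemma~\ref{series}(i). The term with the
minus sign never occurs, since $S_-$ is empty. The term with the plus sign
occurs only for $\nu=27$ and $(a,b)=(1,0)$, that is, for $D=H_1+Z(m)$ with
$m\in S_+$. We have $\Gamma_{k,27}^2=-1$ and all $m_k\ge1$, so $Q_D$ is the
same series $Q$ for all these $D$. This gives the formula, with
$R_1=Qt^{H_1}$.

Suppose now that $E_1(X)$ is algebraic over $\Q(t_1,\dots,t_\rho)$. Then so is
$\Theta=\sum_{m\in S_+}t^{Z(m)}$. The monomials $t^{\Gamma_i^*}$ are another
system of independent generators of this field, and $\Theta$ involves only the
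$s_k=t^{Z_k}$. Comparing coefficients of the other generators, we see that
$\Theta$ is algebraic over $\Q(s_1,\dots,s_r)$. For a graph as in
Lemma~\ref{series}(ii) this is impossible. \qed

\begin{lemma}\label{encode}
Let $\Sigma$ be a finite system of polynomial equations with integer
coefficients in unknowns $v_1,\dots,v_\kappa$. One can compute an integer $r$,
a number field $K\subset\C$ and elements $\alpha_k,\beta_k\in K$, not all zero,
with the following properties.
\begin{itemize}
\item[(i)] $S_-$ is empty, and all the points of $S_+$ have positive
coordinates.
\item[(ii)] $S_+$ is in bijection with the set of solutions of $\Sigma$ in
$\N^\kappa$. If it is infinite, it is a graph as in Lemma~\ref{series}(ii).
\item[(iii)] If one of the equations is $v_1=e$, and the integer $e$ varies,
then $r$, $K$ and the $\alpha_k$ do not change, and the $\beta_k$ are affine
linear functions of $e$.
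\end{itemize}
\end{lemma}
\pf By introducing new unknowns for products, we may assume that all the
equations have degree at most two. This does not change the number of
solutions. Consider the following system in unknowns
$m_0,\dots,m_{2\kappa}\in\N$. It consists of the equations
$$
m_0m_j=m_j\quad(0\le j\le2\kappa),\qquad
2m_i=3m_{\kappa+i}+m_0\quad(1\le i\le\kappa),
$$
together with the equations of $\Sigma$, in which $v_i$ is replaced by
$m_i-m_{\kappa+i}-m_0$ and each constant term is multiplied by $m_0$. Its
solutions are zero and the points
$$
m_0=1,\qquad m_i=3v_i+2,\qquad m_{\kappa+i}=2v_i+1,
$$
where $v\in\N^\kappa$ solves $\Sigma$. The nonzero solutions have positive
coordinates.

Introduce further unknowns $m_{ij}$ for $0\le i\le j\le2\kappa$, and let $r$ be
the total number of the $m_j$ and $m_{ij}$. None of our equations has a
constant term. So, on replacing $m_im_j$ by $m_{ij}$, they become
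$L_1=\dots=L_f=0$, where the $L_l$ are linear forms on $\Z^r$ with integer
coefficients.

Let $d=2\kappa+1$, let $\theta$ be the real positive root of $2$ of order
$2^d+f+1$, and let $K=\Q(\theta)$. Put $\theta_j=\theta^{2^j}$ for $0\le j<d$,
and $\eta_l=\theta^{2^d+l}$ for $1\le l\le f$. The products $\theta_i\theta_j$
with $i\le j$ and the $\eta_l$ are distinct powers of $\theta$, with exponents
less than $[K:\Q]$. Hence they are linearly independent over $\Q$. Define the
parameters by
$$
\alpha(m)=\sum_j\theta_jm_j,\qquad
2\beta(m)=\sum_j\theta_j^2m_{jj}+2\sum_{i<j}\theta_i\theta_jm_{ij}
+\sum_l\eta_lL_l(m).
$$
By linear independence, $2\beta(m)=\pm\alpha(m)^2$ holds if and only if
$$
m_{ij}=\pm m_im_j\ \mbox{ for all }i\le j,\qquad L_l(m)=0\ \mbox{ for all }l .
$$
With the minus sign this forces $m=0$, so $S_-$ is empty. With the plus sign we
find that $S_+$ is the graph of $(m_j)\mapsto(m_im_j)$ over the nonzero
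solutions of our system. This proves (i) and (ii). The integer $e$ enters only
one of the forms $L_l$, through the term $em_0$, which proves (iii). \qed

\begin{theorem}\label{main}
From any finite system $\Sigma$ of polynomial equations with integer
coefficients one can construct a smooth projective rational surface $X_\Sigma$,
defined over a number field, with the following properties.
\begin{itemize}
\item[(i)] The monoid of effective classes is generated by a basis of
${\rm Pic}(X_\Sigma)$, and the Cox ring is not finitely generated.
\item[(ii)] If $\Sigma$ has finitely many solutions in nonnegative integers,
then $E_1(X_\Sigma)$ is rational. If it has infinitely many, then
$E_1(X_\Sigma)$ is transcendental.
\end{itemize}
\end{theorem}
\pf Take the surface of Definition~\ref{surface} with the parameters of
Lemma~\ref{encode}. Part (i) follows from Lemmas \ref{cone} and \ref{positive}
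and Proposition~\ref{cox}. Part (ii) follows from Proposition~\ref{formula}.
\qed

To pass to other dimensions we use the simplest case of the projective bundle
formula of Elizondo and Lima-Filho \cite{ELF}.

\begin{lemma}\label{product}
Let $X$ be a positive compactification and let $0<p<n$. Then
$E_p(X\times\PP^{n-2})$ is rational if $E_1(X)$ is rational, and transcendental
if $E_1(X)$ is transcendental.
\end{lemma}
\pf Let the diagonal torus act on $\PP^{n-2}$. The Euler characteristic of
${\cal C}_\lambda$ equals that of its fixed locus \cite{LY}. An irreducible
invariant subvariety is the product of a subvariety of $X$ and a coordinate
subspace $L$. So a fixed cycle is uniquely a sum $\sum_Lc_L\times L$, where
$c_L$ is an effective cycle of dimension $p-\dim L$ on $X$. Therefore
$$
E_p(X\times\PP^{n-2})=\prod_LE_{p-\dim L}(X),
$$
where in the factor for $L$ each class $\mu$ is replaced by $\mu\times[L]$.
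Every nonempty ${\cal C}_\lambda$ has a fixed point, so $C$ is free on the
classes $\mu\times[L]$, with $\mu$ a point, a boundary curve or $X$. Now
$E_0(X)=(1-t)^{-\chi(X)}$ by \cite{Mac}, and $E_2(X)=(1-t)^{-1}$. The product
is thus a nonzero rational series times $E_1(X)$ raised to the power
$\binom{n-1}{p}\ge1$. \qed

\begin{theorem}\label{undecidable}
Let $0<p<n$, and let $W\subset\N$ be recursively enumerable. There are a number
field $K$ and a smooth projective family of rational varieties $X_e$ of
dimension $n$ over the affine line over $K$ such that, for $e\in\N$,
$$
E_p(X_e)\mbox{ is rational}\iff e\notin W .
$$
In particular, no algorithm decides whether $E_p$ is rational for a given
smooth projective rational variety of dimension $n$ over a number field.
\end{theorem}
\pf By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat},
there is a polynomial $F$ with integer coefficients such that $e\in W$ if and
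only if the system $F(v)=0$, $v_1=e$ has a solution in nonnegative integers.
Add an unknown which appears in no equation. The resulting system $\Sigma_e$
has no solution if $e\notin W$, and infinitely many if $e\in W$. By
Lemma~\ref{encode}(iii), the varieties $X_{\Sigma_e}\times\PP^{n-2}$ are the
fibres at $e\in\N$ of a smooth projective family over the line. Apply
Theorem~\ref{main} and Lemma~\ref{product}. For the last assertion, take a set
$W$ which is not recursive. \qed

\noindent{\bf Remark:} A recent preprint \cite{OA} states that every
recursively enumerable set has a Diophantine representation with exactly one
witness for each of its members. Nothing above depends on this result, but it
sharpens Theorem~\ref{undecidable}. Every $\Sigma_2^0$ subset of $\N$ is the
set of $e$ for which $\{k:(e,k)\in W\}$ is finite, for some recursively
enumerable $W\subset\N^2$. Applying Theorem~\ref{main} to a representation of
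$W$ with unique witnesses, we find that the set of $e$ with $E_p(X_e)$ rational
can then be any $\Sigma_2^0$ set.

\section{Some Examples}

\noindent{\bf I) A rational series with an infinitely generated Cox ring}

Take $r=1$ and $(\alpha_1,\beta_1)=(1,0)$. The surface $X$ has Picard number
$36$. Both $S_+$ and $S_-$ are empty, so $E_1(X)$ is rational by
Proposition~\ref{formula}. By Proposition~\ref{cox} the Cox ring is not
finitely generated, and (A) is false. The pullback of $Z_1$ to
$X\times\PP^{n-2}$ is again nef and not semiample. By Lemma~\ref{product},
conjecture (A) fails in every dimension $n\ge2$.

\medskip
\noindent{\bf II) A transcendental series with a simplicial cone}

Take $r=2$, $(\alpha_1,\beta_1)=(1,0)$ and $(\alpha_2,\beta_2)=(0,1/2)$. The
Picard number is $63$. Here $S_-$ is empty and $S_+=\{(m,m^2):m\ge1\}$, so
$$
E_1(X)=R_0+R_1\sum_{m\ge1}t^{mZ_1+m^2Z_2}
$$
is transcendental. The cone of curves is generated by a basis of the Picard
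group, so (B) is false.

\medskip
\noindent{\bf III) Linear systems in two variables}

On the surface of example II the divisors $Z_1$ and $Z_2$ are nef and big, with
$Z_k^2=15$. Let $M=m_1+m_2>0$. The polygon $T_1+MT_7$ has $21M^2+13M+2$ lattice
points, and $(g_k,\tau^{27})^{m_k}$ has colength $27\binom{m_k+1}{2}$.
Theorem~\ref{RR} gives
\begin{eqnarray*}
h^0(H_1+m_1Z_1+m_2Z_2)&=&21M^2+13M+3
-27\binom{m_1+1}{2}-27\binom{m_2+1}{2}\\
&&+\ [m_1=0]+[m_2=m_1^2].
\end{eqnarray*}
By Lemma~\ref{series} the generating function of these numbers is
transcendental. This disproves \cite[Conjecture 1.4]{CE}, which predicts that
all such series on a surface are rational. For the multiples of a single
divisor, rationality does hold, by the theorem of Cutkosky and Srinivas
\cite{CS}.

The two jumps in Theorem~\ref{RR} for $(a,b)=(1,0)$ can be seen by hand when
$r=1$ and $D=H_1+Z_1$. A section is a polynomial supported on $T_1+T_7$ whose
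restriction to the branch $y^6=x^7\gamma_1$ has a pole of order at most $21$.
On this branch $x$ and $y$ have poles of orders $6$ and $7$, so ten monomials
qualify. We also have there
$$
y^6-x^7=\alpha\,\frac{y^5}{x}
+\Bigl(\beta-\frac{\alpha^2}{2}\Bigr)\frac{y^4}{x^2}+\cdots,
$$
with terms of pole orders $29$, $16$ and at most $3$. Thus $y^6-x^7$ is a
further section exactly when $\alpha=0$. Likewise $x(y^6-x^7)-\alpha y^5$ is a
further section exactly when $2\beta=\alpha^2$.

\medskip
\noindent{\bf IV) The Riemann hypothesis}

Davis, Matiyasevich and Robinson \cite{DMR} showed that there is a Diophantine
equation which has no solution if and only if the Riemann hypothesis is true.
Add an unknown which does not appear in it, and apply Theorem~\ref{main}. We
obtain a smooth projective rational surface whose Euler series $E_1$ is
rational if and only if the Riemann hypothesis holds.

\end{document}
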